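\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\mathbf U}
\newcommand{\ff}{\mathbf f}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
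\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Quantum affine algebras at roots of unity]
{Integrable representations of $U_q(\widehat{\mathfrak g})$ of arbitrary level at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the untwisted quantum affine algebras of ADE type, we compute the determinant of the contravariant form on Lusztig's lattice in every integrable highest weight representation. We then determine, for all highest weights, all roots of unity and all characteristics, whether the specialized representation is irreducible. The answer depends on the highest weight only through its level.
\end{abstract}

\maketitle

\section{Introduction}

An integrable highest weight representation $V_q(\La)$ of a quantum Kac--Moody algebra contains a natural lattice over $\A=\Z[q,q^{-1}]$, see \cite{L}. Sending $q$ to a non--zero element $\zeta$ of a field gives a module $W_\zeta(\La)$ with the Weyl--Kac character. Kashiwara asked when this module is irreducible (see \cite[\S1.1]{T}). In finite type the question is decided by Jantzen's sum formula \cite[II.8.19]{Ja} and its quantum analogue.

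For the untwisted affine algebras of ADE type, the answer is known at level one. De Concini, Kac and Kazhdan \cite{DKK} treated $\zeta=1$ in characteristic $p$. Chari and Jing \cite{CJ} described the lattice by vertex operators, and proved irreducibility when the order of $\zeta$ is coprime to the Coxeter number $h$. The level one determinants were found by Brundan and Kleshchev \cite{BK} for $q=1$ and by Tsuchioka \cite{T} in general, which gave the exact condition. The corresponding lattice vertex algebras in characteristic $p$ are studied further in \cite{GL,MZ}. At higher level, families of reducible modules were found by Mathieu \cite{M} and Lai \cite{La}, but we know of no earlier sum formula or irreducibility criterion.

In this paper we answer the question for these algebras at every level. Let $\La$ have level $k\ge2$, and let $\zeta^2\in\C$ have order $l$. We prove that $W_\zeta(\La)$ is irreducible if and only if the level one modules are irreducible at $\zeta$ and
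$$l\equiv\pm1\pmod{k+h},$$
except that further residues are allowed at level $2$ in type $D$ and at certain levels $k\le5$ in type $E$. All of them are listed before Theorem \ref{main}. The theorem covers fields of any characteristic. In particular, it classifies the irreducible Weyl modules of the affine Lie algebras of these types in characteristic $p$.

The main tool is an affine sum formula, Theorem \ref{det}. We deduce it from the determinant for Verma modules \cite{Jo,JL} by means of Reidemeister torsion and a vanishing theorem for the homology of the lattice. This leaves a sequence of constants independent of $\La$, which we read off from Tsuchioka's result. The idea of obtaining sum formulas from Euler characteristics appears in \cite{AK}. Our vanishing theorem adapts arguments with Demazure modules used for Kempf's theorem \cite{R} and for the orthogonality of thin and thick Demazure modules \cite{CK}. Finally, we recognize the terms of the sum formula as Fourier coefficients of an Eisenstein series. This reduces their vanishing to a question about the Galois action \cite{CG} on the weights of level $k$. Twisted and non--simply-laced types are not treated here.

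\section{The algebras $\bu$, $\bu_\A$ and their bilinear forms}

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a simple Lie algebra of type ADE, of rank $n$ and Coxeter number $h$. Write $R$, $Q$, $P$, $W$ for its roots, root lattice, weight lattice and Weyl group, $\theta$ for the highest root and $\rho$ for half the sum of the positive roots. Roots have square length $2$.

The affine algebra $\widehat\fg$ has weight lattice $\hat P=P\oplus\Z\La_0\oplus\Z\de$, simple roots $\al_0,\dots,\al_n$ spanning the monoid $\hat Q^+$, and Weyl group $\hat W=W\ltimes Q$. The weight $\nu=\bar\nu+k\La_0+j\de$, with $\bar\nu\in P$, has level $k$. Put $\hat\rho=\rho+h\La_0$ and $w\cdot\nu=w(\nu+\hat\rho)-\hat\rho$. For $\nu$ of positive level, put
$$\chi(\nu)=\cR^{-1}\sum_{w\in\hat W}\sgn(w)e^{w\cdot\nu},\qquad
\cR=\prod_{\ga>0}(1-e^{-\ga})^{\mult\ga}=\sum_\beta\cR_\beta e^{-\beta}.$$

Set $\{f\}=f-f^{-1}$ and $[m]=\{q^m\}/\{q\}$. If $(a_{ij})$ is the Cartan matrix of $\fg$, let $[A]_r$ be the matrix $([a_{ij}])$ with $q$ replaced by $q^r$. We write the free abelian group $\Q(q)^\times/\A^\times$ additively, and denote the class of $f$ by $\dv f$.

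Let $\bu$ be the quantum affine algebra over $\Q(q)$, with generators $E_i$, $F_i$, $K_i^{\pm1}$, $D^{\pm1}$. Let $\bu_\A=\bu_\A^-\bu_\A^0\bu_\A^+$ be its divided power form, where $\bu^0_\A$ contains the $q$--binomial coefficients in the $K_i$ and $D$, as in \cite{CJ}. We abbreviate $\bu_\A^-$ to $\ff=\bigoplus_{\beta\in\hat Q^+}\ff_\beta$. It is $\A$--free with character $\cR^{-1}$. Let $\tau$ be the linear anti-involution which exchanges $E_i$ and $F_i$ and fixes $K_i$ and $D$. Contravariant forms and restricted duals $V^\vee$ are taken with respect to $\tau$.

From now on, $\La$ is a dominant weight of level $k\ge1$, and
$$N=k+h.$$
Let $V_\A(\La)=\ff v_\La\subset V_q(\La)$, and normalize the contravariant form by $(v_\La,v_\La)=1$. Let $\det_\La(\nu)\in\A$ be its Gram determinant on the free $\A$--module $V_\A(\La)_\nu$, and set
$$\cD(\La)=\sum_\nu\dv({\det}_\La(\nu))\,e^\nu .$$
If $\F$ is a field and $\zeta\in\F^\times$, we regard $\F$ as an $\A$--algebra by $q\mapsto\zeta$ and put $W_\zeta(\La)=V_\A(\La)\otimes_\A\F$. Its submodules are graded by weight, so the radical of the form is the maximal proper submodule. Thus $W_\zeta(\La)$ is irreducible if and only if no $\det_\La(\nu)$ vanishes at $\zeta$.

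\begin{lem}\label{inv}
We have $\cD(\La)=\sum_\mu d_\mu\chi(\mu)$, summed over the dominant weights $\mu<\La$, where $d_\mu$ is the coefficient of $e^\mu$ in $\cR\,\cD(\La)$.
\end{lem}

\begin{proof}
It suffices to show that $\cD(\La)$ is $\hat W$--invariant. Decompose $V_q(\La)$ into orthogonal irreducible modules for $E_i,F_i$. In a summand with highest vector $v$ and dimension $m+1$, the vectors $F_i^{(j)}v$ and $F_i^{(m-j)}v$ have the same norm. Lusztig's operator $T_i$ takes the first to a unit multiple of the second \cite[5.2]{L}. Since $T_i$ is an automorphism of the lattice, $\det_\La(\nu)$ and $\det_\La(s_i\nu)$ agree up to a unit.
\end{proof}

Lusztig's form on $\ff$ satisfies $(1,1)=1$ and $(F_iu,u')=(1-q^{-2})^{-1}(u,\partial_iu')$, where $\partial_i$ is the twisted derivation denoted ${}_ir$ in \cite{L}. Let $\Theta(\beta)$ be its Gram determinant on $\ff_\beta$, and define $c(\beta)$ by
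$$\cR\sum_\beta\dv(\Theta(\beta))e^{-\beta}=\sum_\beta c(\beta)e^{-\beta}.$$
Put $\ff_i=\bigoplus_j\A F_i^{(j)}$ and $\ff[i]=\ker\partial_i\subset\ff$. Let $*$ be the anti-automorphism of $\ff$ fixing the generators.

\begin{lem}\label{const}
\begin{enumerate}
\item[(i)] Multiplication $\ff_i\otimes_\A\ff[i]\to\ff$ is a bijective isometry, and the lattices $\ff[i]_\beta$ and $\ff[i]_{s_i\beta}$ are isometric.
\item[(ii)] If $\beta=a\ga$ with $a\ge1$ and $\ga$ a positive real root, then $c(\beta)=-\dv\{q^a\}$. For all other $\beta\notin\Z\de$ we have $c(\beta)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\Q(q)$ the decomposition is in \cite[38.1]{L}. For $u\in\ff[i]$ we have $\partial_i(F_i^{(j)}u)=q^{j-1}F_i^{(j-1)}u$, so multiplication is an isometry. The same formula shows, by descending induction on $j$, that the components of an integral element are integral. The second isometry is $*\circ T_i$, by \cite[38.1.6, 38.2.1, 41.1]{L}.

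For a graded lattice with a form, consider the series of its Gram determinants divided by its character. This ratio is additive in tensor products. For $\ff_i$ it is $-\sum_{a\ge1}\dv\{q^a\}e^{-a\al_i}$. For $\ff[i]$ it is $s_i$--invariant and has no terms $e^{-a\al_i}$. Hence $c(a\al_i)=-\dv\{q^a\}$, and $c(\beta)=c(s_i\beta)$ for $\beta\notin\Z\al_i$, where $c=0$ outside $\hat Q^+$. If $\beta\in\hat Q^+\setminus\Z\de$, then $(\beta,\beta)>0$, so $s_i\beta<\beta$ for some $i$. Part (ii) follows by induction on the height.
\end{proof}

Let $\mathbf M$ be the Verma module over $\Q(q)[z_0^{\pm1},\dots,z_n^{\pm1}]$ whose generator satisfies $K_iv=z_iv$. Write $z^\ga=\prod z_i^{m_i}$ for $\ga=\sum m_i\al_i$. Let $\Sh(\beta)$ be the Gram determinant of the contravariant form on $\ff_\beta v$.

\begin{prop}\label{shap}
Up to a unit of $\A$,
$$\Sh(\beta)=\Theta(\beta)\prod_{\ga>0}\prod_{a\ge1}
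\bigl\{z^\ga q^{(\hat\rho,\ga)-a(\ga,\ga)/2}\bigr\}^{\mult\ga\,\cdot\,\rk\ff_{\beta-a\ga}}.$$
\end{prop}

\begin{proof}
Up to a factor in $\Q(q)^\times$, this is the quantum Kac--Kazhdan formula \cite[4.1]{Jo}, \cite{JL}. To find the factor, compare the terms of highest total degree in $z$. By the commutation formula \cite[3.1.6]{L}, for $u,u'\in\ff_\beta$ the top term of $(uv,u'v)$ is $(u,u')z^\beta$ times a unit depending only on $\beta$.
\end{proof}

\section{The homology of the lattice $V_\A(\La)$}

The aim of this section is the following vanishing theorem.

\begin{thm}\label{van}
If $\mu\ne\La$ is dominant, then $\Tor_j^{\ff}(\A,V_\A(\La))_\mu=0$ for all $j\ge0$.
\end{thm}

These groups are computed by the weight $\mu$ part of the normalized bar complex, which is free of finite rank over $\A$. It is therefore enough to prove the theorem after each specialization $\A\to\F$ to a field. We fix one and suppress it from the notation.

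Let $M^\pm$ be $\hat P$--graded modules for $\bu^\pm_\A\otimes\F$. We regard $M^+$ as a right $\ff$--module through $\tau$, with $M^+_\nu$ in degree $-\nu$. Let $H_j(M^+,M^-)$ be the degree zero part of $\Tor_j^\ff(M^+,M^-)$. Let $\bu_i$ be the specialized algebra generated by $\bu_\A^0$ and the $E_i^{(j)},F_i^{(j)}$. Let $I_m\subset\ff_i$ be the span of the $F_i^{(j)}$ with $j\ge m$.

We say that $M^-$ is \emph{$i$--integrable} if its restriction to $\ff_i$ extends to a direct sum of finite--dimensional weight modules for $\bu_i$. We say that $M^-$ is \emph{$i$--null} if this restriction is a direct sum of modules with finite filtrations, each quotient being some $\ff_i/I_m$, $m\ge1$, generated in a weight $\nu$ with $(\nu,\al_i)=m$. For $M^+$ the definitions are the same, with $E_i$ in place of $F_i$ and with $(\nu,\al_i)=-m$.

\begin{lem}\label{null}
If one of $M^+$, $M^-$ is $i$--integrable and the other is $i$--null, then $H_*(M^+,M^-)=0$.
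\end{lem}

\begin{proof}
The Chevalley involution and $*$ exchange the two cases, so assume that $M^-$ is $i$--integrable.

We first prove the assertion with $\ff_i$ in place of $\ff$. A finite--dimensional simple $\bu_i$--module is a quotient of a Weyl module whose other composition factors have smaller highest weights. By the long exact sequence we may thus assume that $M^+=\ff_i/I_m$ and that $M^-=\ff_i/I_{m'+1}$ is the Weyl module of highest weight $m'$. Measure degrees in powers of $F_i$, starting from the two generators. The part of $\Tor$ in question is zero unless $(m+m')/2$ is an integer, and it then lies in that degree. Now $\Tor_0$ lies in degrees below $\min(m,m'+1)$. Shifting dimension in either variable shows that the higher groups lie in degrees at least $\max(m,m'+1)$. The integer $(m+m')/2$ is in neither range.

Next put $\tilde M=\ff\otimes_{\ff_i}M^-$. By Lemma \ref{const}(i), $\ff=\ff[i]^*\otimes\ff_i$ is free over $\ff_i$, so $H_*(M^+,\tilde M)=0$. Write $M^-|_{\ff_i}=\bigoplus M_s$, where each $M_s$ is a finite--dimensional $\bu_i$--module with weights in one coset of $\Z\al_i$. Then $\ff\otimes_{\ff_i}M_s$ is a parabolically induced module, so its part in each coset of $\Z\al_i$ is a $\bu_i$--module. That part is finite--dimensional, because $\ff[i]_\beta\ne0$ forces $\beta,s_i\beta\in\hat Q^+$. The part in the top coset is $M_s$.

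Over $\ff_i$, the kernel $M'$ of $\tilde M\to M^-$ is isomorphic to $\tilde M/(1\otimes M^-)$. Hence $M'$ is $i$--integrable. Since $H_j(M^+,M^-)\cong H_{j-1}(M^+,M')$, the lemma follows by induction on $j$, starting from $H_{-1}=0$.
\end{proof}

For $w\in\hat W$, let $v_{w\La}$ be the extremal vector of weight $w\La$ in the global basis, and put
$$V_w(\La)=\bu_\A^+v_{w\La},\qquad V^w(\La)=\bu_\A^-v_{w\La}.$$
We use the following results of Kashiwara; see \cite[\S5]{K1}, \cite[\S\S3--4]{K2} and \cite[\S8.2]{K3}.

\begin{prop}\label{kash}
\begin{enumerate}
\item[(i)] $V_w(\La)$ and $V^w(\La)$ are spanned over $\A$ by subsets $B_w$ and $B^w$ of the global basis.
\item[(ii)] Let $s_iw>w$. Then $B_{s_iw}\supset B_w$ and $B^w\supset B^{s_iw}$. The two larger sets are unions of $i$--strings, and their spans are stable under the $E_i^{(j)},F_i^{(j)}$. An $i$--string in $B_{s_iw}$ lies in $B_w$ or meets it exactly in its highest element. An $i$--string in $B^w$ lies in $B^{s_iw}$ or meets it exactly in its lowest element.
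\item[(iii)] The span of the $i$--strings of length at least $m$ is stable under the $E_i^{(j)},F_i^{(j)}$. Modulo longer strings, each $i$--string is the divided power basis of a Weyl module.\hfill\qedsymbol
\end{enumerate}
\end{prop}

In particular, if $s_iw>w$, then $V_{s_iw}(\La)$ and $V^w(\La)$ specialize to $i$--integrable modules, while $V_{s_iw}(\La)/V_w(\La)$ and $V^w(\La)/V^{s_iw}(\La)$ specialize to $i$--null modules.

\begin{lem}\label{stable}
Let $\La'$ be dominant, let $d\ge1$, and let $w$ be the translation by $2m\rho$. For large $m$, the vectors $v_{w\La}$ and $v_{w(\La+\La')}$ have the same annihilators in $(\bu^\pm_\A)_{\pm\beta}$ for all $0\le\beta\le d\de$.
\end{lem}

\begin{proof}
The embedding $V_q(\La'+\La)\to V_q(\La')\otimes V_q(\La)$ takes $v_{w(\La'+\La)}$ to a non--zero multiple of $v_{w\La'}\otimes v_{w\La}$. Projecting to $v_{w\La'}\otimes V_q(\La)$ shows that one annihilator contains the other. Both are saturated, so it suffices to compare ranks. By Proposition \ref{kash}(i) we may do so over $\C$ at $q=1$.

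Put $\fm^\pm=\fn^\pm[t,t^{-1}]\oplus t^{\pm1}\fh[t^{\pm1}]$ and $v=v_{w\La}$, so that $(v,v)=1$. Since $w^{-1}(\al+j\de)=\al+(j+2m(\rho,\al))\de$, any given element of $\fm^+$ kills $v$ when $m$ is large. By the PBW theorem, the relevant weight spaces of $V_w(\La)$ and $V^w(\La)$ are then spanned by applying to $v$ certain finite sets of PBW monomials in $U(\fm^-)$. These sets do not depend on $\La$ or $m$. It remains to show that, at any positive level, finitely many given monomials yield independent vectors for large $m$.

Write the monomials as $uy$, where $u$ is an ordered product of $|u|$ root vectors in $\fn^-[t,t^{-1}]$ and $y\in U(t^{-1}\fh[t^{-1}])$. Any given element of $\fn^+[t,t^{-1}]$ kills $yv$ for large $m$. Hence
$$(uyv,u'y'v)=(yv,\pi(\tau(u)u')y'v),$$
where $\pi$ is the PBW projection to the enveloping algebra of the centrally extended $\fh[t,t^{-1}]$. We now use Shapovalov's leading term argument. The element $\pi(\tau(u)u')$ has degree at most $\min(|u|,|u'|)$. If $|u|=|u'|$, its top term is the sum, over all matchings of the factors of $\tau(u)$ with those of $u'$, of the products of the projected brackets. The integer $m$ enters only through $\fh\otimes1$, which acts on $y'v$ by $\bar\La+2mk\rho$. Therefore
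$$\lim_{m\to\infty}m^{-(|u|+|u'|)/2}(uyv,u'y'v)=\de_{u,u'}\,c_u\,(yv,y'v),\qquad c_u\ne0 .$$
The last factor is the form on the Heisenberg Fock space of level $k$. It is independent of $m$, and non--degenerate since $k\ne0$. This proves the independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
We may assume that $\mu<\La$, so that $\mu$ has level $k$. If $s_iw>w$, Lemma \ref{null} gives
$$H_*(V_w(\mu),V^w(\La))\cong H_*(V_{s_iw}(\mu),V^w(\La))\cong H_*(V_{s_iw}(\mu),V^{s_iw}(\La)).$$
Thus $H(\mu,\La)=H_*(V_w(\mu),V^w(\La))$ is independent of $w$. For $w=1$ it is the homology we wish to compute.

The weights of $V_w(\mu)$ are $\ge w\mu$, and those of $V^w(\La)$ are $\le w\La$. So $H(\mu,\La)=0$ unless $w(\La-\mu)\in\hat Q^+$ for all $w$. Taking $w$ to be translations, we see that this forces $\La-\mu=d\de$ with $d\ge1$.

In that case the bar complex for $H_*(V_w(\mu),V^w(\La))$ depends only on the annihilators of the two generators in degrees $\beta\le d\de$. Lemma \ref{stable}, applied to $\mu$ and to $\La$, gives $H(\mu,\La)\cong H(\mu+\La',\La+\La')$ for every dominant $\La'$. If all $(\La',\al_i)$ are large, then $V_\A(\La+\La')$ agrees with the free module $\ff$ in degrees $\beta\le d\de$, and the last group is zero.
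\end{proof}

\section{The determinant of the lattice $V_\A(\La)$}

We can now state the sum formula.

\begin{thm}\label{det}
With $\ga$ running over the positive real roots of $\widehat\fg$,
\begin{align*}
\cD(\La)={}&\sum_{\ga}\ \sum_{\substack{a,b\ge1\\a+b=(\La+\hat\rho,\ga)}}\dv[b]\;\chi(\La-a\ga)\\
&+\sum_{a,r\ge1}\dv\left(\frac{[Nr]^n}{[r]^n}\det[A]_r\right)\chi(\La-ar\de).
\end{align*}
\end{thm}

Before proving it, we rewrite it in terms of operators on a finite--dimensional space. Write $\xi^y=e^{2\pi\sqrt{-1}\,y/N}$ for $y\in\Q$. Congruences are modulo $N$ unless stated otherwise, and $\de_a$ is $1$ if $a\equiv0$ and $0$ otherwise.

Let $\cV$ be the complex vector space with generators $e_x$, $x\in P/NQ$, and relations $e_{wx}=\sgn(w)e_x$ for $w\in W$. Call $x$ \emph{regular} if $(x,\al)\not\equiv0$ for all $\al\in R$. Then $e_x=0$ unless $x$ is regular, and $\cV$ has a basis indexed by
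$$\cC=\{x\in P:(x,\al_i)>0\text{ for }1\le i\le n,\ (x,\theta)<N\}.$$
For $a,b,c\in\Z/N$, define
\begin{align*}
\Phi(a,b)e_x&=\sum_{\al\in R,\ (x,\al)\equiv a+b}e_{x-a\al}+n(\de_b-\de_a)e_x,\\
X(a,c)e_x&=\sum_{b\in\Z/N}\xi^{bc}\Phi(a,b)e_x
=\sum_{\al\in R}\xi^{c((x,\al)-a)}e_{x-a\al}+n(1-N\de_a\de_c)e_x .
\end{align*}
We also need the usual modular operators (compare \cite[Ch.~13]{Kac}),
$$\mathsf Te_x=\xi^{(x,x)/2}e_x,\qquad
\mathsf Se_x=\sum_{y\in P/NQ}\xi^{(x,y)}e_y=\sum_{z\in\cC}\phi_z(e_x)e_z,$$
where $\phi_z(e_x)=\sum_{w\in W}\sgn(w)\xi^{(wz,x)}$. Both are invertible, so the $\phi_z$, $z\in\cC$, form a basis of $\cV^*$. By the Weyl denominator formula, for regular $x$,
\begin{equation}\label{Delta}
|\phi_\rho(e_x)|^2=\Delta(x):=\prod_{\al\in R}|1-\xi^{(x,\al)}|\ne0 .
\end{equation}
For regular $x$, define an even function $g_x$ on $\Z/N$ by $g_x(0)=0$ and
$$g_x(j)=n-\#\{\al\in R:(x,\al)\equiv j\}\qquad(j\not\equiv0).$$
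It depends only on the orbit of $x$ under $W\ltimes NP$. Put $\hat g_x(c)=\sum_jg_x(j)\xi^{cj}$.

\begin{lem}\label{ops}
\begin{enumerate}
\item[(i)] $\Phi(a,b)=\Phi(-a,-b)=-\Phi(b,a)$.
\item[(ii)] $\mathsf T^{-1}X(a,c)\mathsf T=X(a,a+c)$ and $\mathsf SX(a,c)\mathsf S^{-1}=X(c,-a)$. Hence, for $\ga\in SL_2(\Z)$, the operator $X(\ga v)$ is conjugate to $X(v)$ by an operator independent of $v$.
\item[(iii)] For regular $x$, we have $X(0,c)e_x=-\hat g_x(c)e_x$ and $\phi_xX(a,0)=-\hat g_x(a)\phi_x$.
\item[(iv)] For $0\le j<N$, $g_\rho(j)$ is the number of exponents $e$ of $\fg$ with $j-k<e<j$.
\item[(v)] If $k=1$, then $\Phi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first equality in (i), replace $\al$ by $-\al$. For the second, note that $s_\al(x-a\al)\in x-b\al+NQ$ when $(x,\al)\equiv a+b$.

The first formula in (ii) follows from $(x,x)-(x-a\al,x-a\al)=2a((x,\al)-a)$. For the second, substitute $y=y'-c\al$ in
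$$\sum_{\al,y}\xi^{c((x,\al)-a)+(x-a\al,y)}e_y .$$
The exponent becomes $(x,y')-a((y',\al)-c)$, as required.

Both eigenvalues in (iii) are values of the function $m\mapsto\sum_\al\xi^{m(x,\al)}+n-nN\de_m$, which is $-\hat g_x$.

The number of positive roots of height $j$ is the number of exponents $e\ge j$, and the exponents are symmetric under $e\mapsto h-e$. So for $0<j<N$, the number of roots of height $j$ or $j-N$ is $\#\{e\ge j\}+\#\{e\le j-k\}$. This gives (iv).

If $k=1$, then $g_\rho=0$ and $\cC\subset W\rho+NP$, so $X(0,c)=0$ for all $c$. Every vector is $SL_2(\Z)$--conjugate to some $(0,c)$. Hence $X=0$, and (v) follows.
\end{proof}

From now on let $x=\bar\La+\rho\in\cC$. For $\nu$ congruent to $\La$ modulo the affine root lattice, we identify $\chi(\nu)$ with
$$t^{(|\La+\hat\rho|^2-|\nu+\hat\rho|^2)/2}\,e_{\bar\nu+\rho},$$
where $t$ is a formal variable. This respects the rule $\chi(w\cdot\nu)=\sgn(w)\chi(\nu)$, and distinct dominant weights give independent vectors.

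The positive real roots $\ga=\al+j\de$ correspond bijectively to the pairs $(\al,m)$ with $\al\in R$, $m>0$ and $m\equiv(x,\al)$, by $m=(\La+\hat\rho,\ga)$. If $m=a+b$, then $\chi(\La-a\ga)=t^{ab}e_{x-a\al}$. Also $\chi(\La-d\de)=t^{Nd}e_x$. So each character occurs finitely often in Theorem \ref{det}, and the theorem is equivalent to
\begin{equation}\label{op}
\cD(\La)=\sum_{a,b\ge1}\dv[b]\;t^{ab}\,\Phi(a,b)e_x+\sum_{a,r\ge1}\dv(\det[A]_r)\,t^{Nar}e_x .
\end{equation}

We recall the properties of the torsion $\tor C$ of a finite acyclic complex $C$ of free modules with given bases over a commutative ring \cite{Mi}. It is a unit of the ring, defined up to sign, and it commutes with base change. It is multiplicative in short exact sequences with compatible bases. With a suitable sign convention, an isomorphism $\varphi:C\to C'$ gives
\begin{equation}\label{tor}
\tor C'=\pm\tor C\cdot\prod_j(\det\varphi_j)^{(-1)^j}.
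\end{equation}

\begin{proof}[Proof of Theorem \ref{det}]
Fix a dominant weight $\mu<\La$. Then $|\mu+\hat\rho|^2<|\La+\hat\rho|^2$. Let $M(\nu)$ and $L(\nu)$ be the Verma and simple modules over $\Q(q)$. Let $\mathcal O$ be the category of weight modules with finite--dimensional weight spaces and weights $\le\La$, all of whose simple subquotients $L(\nu)$ satisfy $|\nu+\hat\rho|^2=|\La+\hat\rho|^2$. It is closed under duality. By the quantum Casimir operator \cite[6.1.7]{L}, it contains $M(\nu)$ whenever it contains $L(\nu)$.

For $V\in\mathcal O$, let
$$C(V)=\bigoplus_j(\ff_{>0}^{\otimes j}\otimes_\A V)_\mu$$
be the bar complex computing $\Tor^\ff(\A,V)_\mu$. This is an exact functor of $V$. Each $V$ has a finite filtration whose quotients are simple or have no weight $\ge\mu$ \cite[9.6]{Kac}, and $C$ kills quotients of the second kind. If $M(\nu)\in\mathcal O$, then $\nu\ne\mu$, so $C(M(\nu))$ is acyclic. By induction on the height of $\nu-\mu$, so is $C(L(\nu))$. Hence $C(V)$ is acyclic for all $V\in\mathcal O$.

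Take an $\A$--basis of each $\ff_\beta$, any weight basis of $V$, and the dual basis of $V^\vee$. Put
$$\eta(V)=\dv\tor C(V)+\dv\tor C(V^\vee).$$
By \eqref{tor}, this does not depend on the basis of $V$. Using adapted bases, we see that $\eta$ is additive in short exact sequences. So $\eta(V)$ is an additive function of the part of $\ch V$ in weights $\ge\mu$. The Weyl--Kac formula now gives
\begin{equation}\label{eta}
\eta(V_q(\La))=\sum_{w\cdot\La>\mu}\sgn(w)\,\eta(M(w\cdot\La)).
\end{equation}

To compute the left side, use an $\A$--basis of $V_\A(\La)$. By Theorem \ref{van}, $\tor C(V_q(\La))$ is then a unit of $\A$. Apply \eqref{tor} to the isomorphism $V_q(\La)\to V_q(\La)^\vee$ given by the form. Since $\sum_j(-\ch\ff_{>0})^j=\cR$, we get
$$\eta(V_q(\La))=\sum_\beta\cR_\beta\dv{\det}_\La(\mu+\beta)=d_\mu .$$

For the right side, let $\nu=w\cdot\La$ and $\beta=\nu-\mu>0$. Use the basis of $M(\nu)$ coming from $\ff$. The bar complex of $\ff$ is acyclic over $\A$ in degree $\beta$, so $\tor C(M(\nu))\in\A^\times$. The complex $C(M(\nu)^\vee)$ is the specialization at $z_i=q^{(\nu,\al_i)}$ of the degree $\beta$ bar complex of $\mathbf M^\vee$. By Nakayama's lemma, the latter is acyclic over the local ring of this point, so its torsion specializes to $\tor C(M(\nu)^\vee)$. That torsion can be computed over the field of fractions, where $\mathbf M\cong\mathbf M^\vee$. By \eqref{tor} and Proposition \ref{shap}, it equals, up to a unit of $\A$,
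$$\prod_{\beta'}\Sh(\beta-\beta')^{\cR_{\beta'}}
=f_\beta\prod_{a\ga=\beta}\bigl\{z^\ga q^{(\hat\rho,\ga)-a(\ga,\ga)/2}\bigr\}^{\mult\ga},
\qquad\dv f_\beta=c(\beta).$$
Lemma \ref{const} now yields
$$\eta(M(\nu))=\begin{cases}
\dv\bigl([(\nu+\hat\rho,\ga')-a]/[a]\bigr)&\text{if $\beta=a\ga'$, $\ga'$ a positive real root},\\
c(d\de)+n\sum_{r\mid d}\dv\{q^{Nr}\}&\text{if }\beta=d\de,\\
0&\text{otherwise.}\end{cases}$$

The second case occurs only for $w=1$, since $\mu+d\de$ is dominant. In the first case, put $\ga=w^{-1}\ga'$ and $b=(\La+\hat\rho,\ga)-a$. Then $b-a=(\mu+\hat\rho,\ga')>0$, so $\ga>0$, and $\chi(\La-a\ga)=\sgn(w)\chi(\mu)$. Conversely, a triple $(\ga,a,b)$ with $0<a<b$, $a+b=(\La+\hat\rho,\ga)$ and $\chi(\La-a\ga)=\pm\chi(\mu)$ arises in this way from a unique $w$. Since $\chi(\La-b\ga)=-\chi(\La-a\ga)$, its contribution to $d_\mu\chi(\mu)$ is
$$\dv[b]\,\chi(\La-a\ga)+\dv[a]\,\chi(\La-b\ga).$$
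Summing \eqref{eta} over $\mu$ and using Lemma \ref{inv}, we obtain
$$\cD(\La)=\sum_{a,b\ge1}\dv[b]\;t^{ab}\Phi(a,b)e_x+\sum_{d\ge1}\kappa_d\,t^{Nd}e_x,$$
where $\kappa_d=c(d\de)+n\sum_{r\mid d}\dv\{q^r\}$ is independent of $\La$.

Finally, take $\La=\La_0$. By Lemma \ref{ops}(v), $\cD(\La_0)=\chi(\La_0)\sum_d\kappa_de^{-d\de}$. The main theorem of \cite{T} states that $\det_{\La_0}(\La_0-d\de)=\prod_r(\det[A]_r)^{m_{d,r}}$ up to a unit, where
$$\sum_dm_{d,r}\,y^d=\frac{y^r}{1-y^r}\prod_{j\ge1}(1-y^j)^{-n}.$$
(The form in \cite{T} is sesquilinear. On a bar--invariant basis its Gram matrix agrees with ours up to a unit.) The last product is the generating function of $\dim V_q(\La_0)_{\La_0-d\de}$. Hence $\kappa_d=\sum_{r\mid d}\dv\det[A]_r$, which proves \eqref{op}.
\end{proof}

\section{Specialization to a root of unity}

Call an integer $l\ge1$ \emph{admissible} for the level $k$ if it satisfies both of the following conditions.
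\begin{enumerate}
\item[(A)] $\gcd(l,n+1)=1$ in type $A_n$; \ $2\nmid l$ in types $D_n$ and $E_7$; \ $3\nmid l$ in type $E_6$; \ $30\nmid l$ in type $E_8$.
\item[(B)] Either $k=1$, or $l\equiv\pm1$ modulo $N=k+h$, or $l$ appears in the table below.
\end{enumerate}
$$\begin{array}{c|c|c|l}
\fg&k&N&l\bmod N\\\hline
D_n&2&2n&\text{any unit}\\
E_6&2&14&\pm4\\
E_6&3&15&\pm4\\
E_7&2&20&\pm9\\
E_7&3&21&\pm4,\ \pm5\\
E_8&2&32&\text{any unit},\ \pm6,\ \pm10\\
E_8&3&33&\pm6,\ \pm10\\
E_8&4&34&\pm6\\
E_8&5&35&\pm6
\end{array}$$

The following is our main result.

\begin{thm}\label{main}
Let $\La$ be any dominant weight of level $k\ge1$. Let $\zeta$ be a root of unity in a field $\F$, and let $l$ be the order of $\zeta^2$.
\begin{enumerate}
\item[(i)] If $\F$ has characteristic $0$, then $W_\zeta(\La)$ is irreducible if and only if $l$ is admissible.
\item[(ii)] If $\F$ has characteristic $p>0$, then $W_\zeta(\La)$ is irreducible if and only if $lp^j$ is admissible for all $j\ge0$. In particular, the Weyl module $W_1(\La)$ of $\widehat\fg$ is irreducible if and only if $p$ is admissible.
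\end{enumerate}
\end{thm}

\begin{rem}
For $k=1$, part (i) is Tsuchioka's sharpening \cite{T} of the theorem of Chari and Jing. At level zero the modules are one--dimensional. If $\zeta$ is not a root of unity, Theorem \ref{det} shows that $W_\zeta(\La)$ is irreducible in every characteristic.
\end{rem}

We start with a reduction. Let $C_e\in\A$ be the $e$th cyclotomic polynomial evaluated at $q^2$. Up to units, $\det[A]_1$ equals
$$[n+1],\qquad C_2\,(q^{2n-2}+1),\qquad C_3C_{12},\qquad C_2C_{18},\qquad C_{30}$$
in types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ respectively. By Theorem \ref{det}, every $\det_\La(\nu)$ is a unit times a product of $C_e$ with $e\ge2$. If $\zeta^2$ has order $l$, then $C_e$ vanishes at $\zeta$ exactly when $e=l$ in characteristic $0$, and exactly when $e=lp^j$ in characteristic $p$.

Now fix $l\ge2$, and let $v_l$ be the order of vanishing at $q=e^{\pi\sqrt{-1}/l}$. Applying $v_l$ to \eqref{op} gives
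\begin{equation}\label{J}
J_l=\sum_{a,b\ge1}t^{lab}\,\Phi(a,lb)e_x+\sum_{a,r\ge1}v_l(\det[A]_r)\,t^{Nar}e_x .
\end{equation}
We must show that $J_l=0$ if and only if $l$ is admissible. The sequence $v_l(\det[A]_r)$ is non--negative and periodic in $r$. By the list above, it is identically zero if and only if (A) holds. If $l\equiv\pm1$, the first sum in \eqref{J} vanishes by Lemma \ref{ops}(i), on exchanging $a$ and $b$. For other $l$ we use the next lemma.

\begin{lem}\label{eis}
Let $\Psi$ be a function from $(\Z/N)^2$ to a finite--dimensional complex vector space, with $\Psi(a,b)=\Psi(b,a)=\Psi(-a,-b)$. For $m\ge1$ and $v\in\Z^2$, put
$$G(m)=\sum_{\substack{a,b\ge1\\ab=m}}\Psi(a,b),\quad
Y(a,c)=\sum_{b\in\Z/N}\xi^{bc}\Psi(a,b),\quad
L_v(s)=\sum_{m\ge1}\frac{Y(mv)}{m^s}.$$
\begin{enumerate}
\item[(i)] If $G=0$, then $L_{(1,0)}$ is regular at $s=1$ and vanishes there.
\item[(ii)] If $L_v$ is regular and vanishes at $s=1$ for every primitive $v$, then $G=0$.
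\end{enumerate}
\end{lem}

\begin{proof}
Write $Z_a(s)=\sum_{m\ge1,\,m\equiv a}m^{-s}=\frac1{N(s-1)}+\ga_a+O(s-1)$. Then
$$\sum_mG(m)m^{-s}=\sum_{a,b\in\Z/N}\Psi(a,b)Z_a(s)Z_b(s).$$
By the symmetry of $\Psi$, the polar part of this at $s=1$ is that of $\frac{1}{N(s-1)}$ times
$$\frac{\sum_aY(a,0)}{N(s-1)}+2\sum_a\ga_aY(a,0).$$
If $G=0$, both sums vanish. Since $L_{(1,0)}=\sum_aY(a,0)Z_a$, this proves (i).

For (ii), take $\omega=u+\sqrt{-1}\,y$ with $y>0$, and consider
$$\mathcal E(\omega,s)=\sum_{(a,c)\ne(0,0)}\frac{Y(a,c)\,y^s}{|a\omega+c|^{2s}}
=\sum_vL_v(2s)\,\mathcal E_v(\omega,s).$$
Here $v$ runs over the classes modulo $N$ of primitive vectors, and $\mathcal E_v$ is the sum of $y^s|a\omega+c|^{-2s}$ over the primitive $(a,c)\equiv v$. Up to normalization, $\mathcal E_v$ is the Eisenstein series of $\Gamma(N)$ at a cusp. It continues meromorphically and has no pole on the line $\operatorname{Re}s=1/2$ \cite[Ch.~6]{I}. Hence $\mathcal E(\omega,1/2)=0$.

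On the other hand, Poisson summation in $c$ shows that, for $m\ge1$, the coefficient of $e^{-2\pi\sqrt{-1}\,mu/N}$ in $\mathcal E(\omega,s)$ is
$$\frac{4\pi^s}{\Gamma(s)}\sqrt y\,K_{s-1/2}(2\pi my/N)\sum_{\substack{a,b\ge1\\ab=m}}\Bigl(\frac b{Na}\Bigr)^{s-1/2}\Psi(a,b),$$
where $K_{s-1/2}$ is the Bessel function. At $s=1/2$ this is a non--zero multiple of $G(m)$.
\end{proof}

We apply the lemma to $\Psi(a,b)=\Phi(a,lb)-\Phi(la,b)$, which has the required symmetries by Lemma \ref{ops}(i). The first sum in \eqref{J} is then $\frac12\sum_mt^{lm}G(m)e_x$, and
\begin{equation}\label{Y}
Y(a,c)=\sum_{c'\in\Z/N,\ lc'\equiv c}X(a,c')-X(la,c).
\end{equation}
Put $d=\gcd(l,N)$, $l=dl'$ and $N=dN'$.

\begin{prop}\label{crit}
\begin{enumerate}
\item[(i)] If $J_l=0$, then {\rm(A)} holds, $g_\rho$ vanishes on all multiples of $N'$, and $\phi_\rho(L_{(1,0)}(s)e_x)$ vanishes at $s=1$.
\item[(ii)] Suppose that {\rm(A)} holds and that $d$ is $1$ or a prime. If the operators $L_{(1,0)}(s)$ and $L_{(0,1)}(s)$ vanish at $s=1$, then $J_l=0$.
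\end{enumerate}
\end{prop}

\begin{proof}
Apply $\phi_\rho/\phi_\rho(e_x)$ to \eqref{J}, and replace $t^m$ by $m^{-s}$. We compute the coefficient of $(s-1)^{-2}$ at $s=1$. By Lemma \ref{ops}(i),
$$\sum_{a,b\in\Z/N}\Phi(a,lb)=-\sum_{b\in\Z/N}X(lb,0).$$
So by Lemma \ref{ops}(iii), the first sum contributes
$$\frac1{lN^2}\sum_{b\in\Z/N}\hat g_\rho(lb)=\frac1{lN}\sum_{j\in N'\Z/N\Z}g_\rho(j).$$
The second sum contributes $1/N$ times the mean value of $v_l(\det[A]_r)$. All these terms are non--negative, by Lemma \ref{ops}(iv), so they all vanish if $J_l=0$. It follows that $G(m)e_x=0$ for all $m$. Lemma \ref{eis}(i), applied to $\Psi e_x$, completes the proof of (i).

For (ii), let $D_1=\operatorname{diag}(l,1)$ and $D_2=\operatorname{diag}(1,l)$, so that
$$Y(v)=\sum_{D_2v'\equiv v}X(v')-X(D_1v).$$
If $\ga\in\Gamma_0(l)$, then $D_1\ga D_1^{-1}=D_2^{-1}\ga D_2$ lies in $SL_2(\Z)$. By Lemma \ref{ops}(ii), $L_{\ga v}$ is therefore conjugate to $L_v$. The image of $\Gamma_0(l)$ in $SL_2(\Z/N)$ consists of the matrices whose lower left entry is divisible by $d$. A primitive vector $(a,c)$ is the first column of such a matrix if $d\mid c$, and the second column of one otherwise. So all $L_v$ with $v$ primitive vanish at $s=1$, and Lemma \ref{eis}(ii) applies.
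\end{proof}

For $k=1$ we have $\Phi=0$, so $J_l=0$ is equivalent to (A). Assume from now on that $k\ge2$.

\begin{lem}\label{list}
\begin{enumerate}
\item[(i)] If $d>1$ and $g_\rho$ vanishes on all multiples of $N'$, then $(\fg,k,d)$ is one of $(E_6,2,2)$, $(E_8,2,2)$, $(E_8,3,3)$, $(E_8,4,2)$.
\item[(ii)] Let $d=1$ and $(\fg,k)\ne(E_8,2)$. Then $g_\rho$ is invariant under multiplication by $l$ if and only if {\rm(B)} holds.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{ops}(iv), $g_\rho$ is the multiplicity function of the multiset of numbers $e+i$, with $e$ an exponent and $1\le i<k$. If consecutive exponents differ by less than $k$, then $g_\rho$ vanishes only at $0$ and $\pm1$. Both assertions are then clear, since $N\ge4$. This covers type $A$, and type $D$ with $k\ge3$.

For $D_n$ with $k=2$, the multiset consists of $2,4,\dots,2n-2$ together with $n$. It is invariant under all units and meets every non--zero subgroup of $\Z/2n$.

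The exponents are $1,4,5,7,8,11$ for $E_6$, then $1,5,7,9,11,13,17$ for $E_7$, and $1,7,11,13,17,19,23,29$ for $E_8$. In the remaining cases, the table gives the part of the multiset in $[1,N/2]$ and its stabilizer in $(\Z/N)^\times/\pm1$. Both assertions can be read off from it.
$$\begin{array}{c|c|c|l|l}
\fg&k&N&\text{multiset}&\text{stabilizer}\\\hline
E_6&2&14&2,5,6&1\\
E_6&3&15&2,3,5,6,6,7&1,4\\
E_7&2&20&2,6,8,10&1,9\\
E_7&3&21&2,3,6,7,8,9,10&1,4,5\\
E_7&4&22&[2,4],[6,11],8,10&1\\
E_8&2&32&2,8,12,14&1,7,9,15\\
E_8&3&33&2,3,8,9,[12,15]&1,10\\
E_8&4&34&[2,4],[8,10],[12,16],14&1\\
E_8&5&35&[2,5],[8,17],14,15&1,6\\
E_8&6&36&[2,6],[8,18],12,14,15,16,18&1
\end{array}$$
Here $[a,b]$ stands for the integers from $a$ to $b$.
\end{proof}

In type $E_8$ we shall also need $g_{\rho+\theta}$. The roots orthogonal to $\theta$ form $E_7$, and every other positive root except $\theta$ has product $1$ with $\theta$. Comparing the heights in $E_8$ and $E_7$, we find that the numbers $(\rho+\theta,\al)$, $\al>0$, are
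\begin{equation}\label{e8}
\text{the heights of the positive roots of $E_7$},\quad[2,29],\quad[7,24],\quad[11,20],\quad31 .
\end{equation}
For $k=2$ the set $\cC$ has three elements. The functions $g_\rho$, $g_{3\rho}$, $g_{\rho+\theta}$ are the characteristic functions of
\begin{equation}\label{ising}
\pm\{2,8,12,14\},\qquad\pm\{4,6,8,10\},\qquad\pm\{2,6,10,14\}.
\end{equation}
They are distinct, so these three points represent all regular orbits.

\begin{prop}\label{coprime}
If {\rm(A)} holds and $d=1$, then $J_l=0$ if and only if {\rm(B)} holds.
\end{prop}

\begin{proof}
By \eqref{Y}, we have $Y(m,0)=X(m,0)-X(lm,0)$ and $Y(0,m)=X(0,l^{-1}m)-X(0,m)$. For regular $z$,
\begin{equation}\label{log}
\sum_{m\ge1}\frac{\hat g_z(m)}m=-\sum_{j\not\equiv0}g_z(j)\log|1-\xi^j|=\log\Delta(z)-n\log N .
\end{equation}
Also $\hat g_z(lm)=\hat g_{lz}(m)$. Thus $L_{(1,0)}(1)$ acts on $\phi_z$ by $\log(\Delta(lz)/\Delta(z))$, and $L_{(0,1)}(1)$ acts on $e_z$ by $\log(\Delta(z)/\Delta(l^{-1}z))$. By Proposition \ref{crit}, the condition $\Delta(l\rho)=\Delta(\rho)$ is necessary for $J_l=0$, and the condition that $\Delta(lz)=\Delta(z)$ for all regular $z$ is sufficient.

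Suppose that $(\fg,k)\ne(E_8,2)$. For $z\in\cC$, the number $(\Delta(z)/\Delta(\rho))^{1/2}$ is the quantum dimension of the weight $z-\rho$. Fuchs \cite{F} proved that it equals $1$ only if $z-\rho$ is $0$ or $k$ times a minuscule weight, that is, only if $z\in W\rho+NP$. Hence each of the conditions
$$\Delta(l\rho)=\Delta(\rho),\qquad l\rho\in W\rho+NP,\qquad g_{l\rho}=g_\rho$$
implies the next, and the last implies the first by \eqref{log}. By Lemma \ref{list}(ii), they are equivalent to (B). When they hold, \eqref{Delta} gives
$$\Delta(lz)=|\phi_{l\rho}(e_z)|^2=|\phi_\rho(e_z)|^2=\Delta(z)$$
for all regular $z$, as required.

If $(\fg,k)=(E_8,2)$, multiplication by a unit permutes the first two sets in \eqref{ising} and fixes the third. Put $b_j=|1-\xi^j|$. The double angle formula gives $b_2b_{14}=b_4$ and $b_6b_{10}=b_{12}$, so $\Delta(3\rho)=\Delta(\rho)$. Thus $\Delta(lz)=\Delta(z)$ for all odd $l$ and all regular $z$.
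\end{proof}

\begin{prop}\label{three}
Suppose that {\rm(A)} holds and that $(\fg,k,d)$ is $(E_6,2,2)$, $(E_8,3,3)$ or $(E_8,4,2)$. Then $J_l=0$ if and only if $l\equiv\pm4$, $\pm6$ or $\pm6$ respectively.
\end{prop}

\begin{proof}
Here $N'$ is the prime $7$, $11$ or $17$. Put $u=2$, $2$ or $3$ respectively, so that $du^2\equiv1\pmod{N'}$. The condition in the proposition is $l'\equiv\pm u\pmod{N'}$.

We claim that for every regular $z$ there is a subset $B=-B$ of $(\Z/N')^\times$ such that
\begin{equation}\label{B}
g_z(j)=1_B(j)+1_{uB}(j/d).
\end{equation}
Here and below, a term with a non--integral argument is zero. For $z=\rho$, the table in Lemma \ref{list} gives \eqref{B} with $B=\pm\{2\}$, $\pm\{2,3\}$, $\pm\{2,3,4,8\}$ respectively. In the third case, \eqref{e8} gives it for $z=\rho+\theta$ with $B=\pm\{1,2,4,8\}$. Multiplying $z$ by a unit modulo $N$ multiplies $B$ by that unit. In this way we obtain $3$, $5$ and $8+2$ different functions $g_z$. There are exactly $3$, $5$ and $10$ regular orbits of $W\ltimes NP$, so the claim follows.

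The representatives just found lie in $Q$. On them, $(z,z)/2$ is constant modulo $d$, because the square of a unit is $1$ modulo $d$ and $|\rho+\theta|^2-|\rho|^2=60$. In type $E_6$ the other cosets of $Q$ are translates of $Q$ by $NP$. It follows that $\mathsf T^{N'}$ is a scalar on the part of $\cV$ belonging to each coset of $Q$. Hence it commutes with $X$, and $X(a,c+N'a)=X(a,c)$.

By Lemma \ref{ops}(ii), we deduce that $X(v+N'v')=X(v)$ whenever $v$ and $v'$ are independent modulo $d$. Any two non--zero vectors of $(\Z/d)^2$ are joined by such steps. So for $v$ non--zero modulo $d$, the operator $X(v)$ depends only on $v$ modulo $N'$. In particular, for $0<j<d$ we have $X(m,jN')=X(m',0)$, where $m'\equiv m\pmod{N'}$ and $d\nmid m'$.

Put $\hat B(m)=\sum_{j\in B}\xi^{djm}$ and
$$\cL(B)=\sum_{j\in B}\log|1-\xi^{dj}|=-\sum_{m\ge1}\hat B(m)/m .$$
By \eqref{B}, $\hat g_z(m)=\hat B(um)+d\hat B(m/d)$. So $Y(m,0)=\sum_{j=0}^{d-1}X(m,jN')-X(lm,0)$ acts on $\phi_z$ by
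$$-d\hat B(um)-d\hat B(m/d)+\hat B(ulm)+d\hat B(l'm).$$
Also, with inverses taken modulo $N'$,
$$\sum_{lc\equiv dm}\hat g_z(c)=d\hat B(ul'^{-1}m)+d\hat B(l^{-1}m).$$
Therefore $L_{(1,0)}(1)$ acts on $\phi_z$, and $L_{(0,1)}(1)$ acts on $e_z$, by the respective scalars
\begin{gather*}
d\cL(uB)+\cL(B)-\cL(ulB)-d\cL(l'B),\\
\cL(ul'^{-1}B)+\cL(l^{-1}B)-\cL(uB)-\cL(B).
\end{gather*}
If $l'\equiv\pm u\pmod{N'}$, then $ul\equiv\pm1\pmod{N'}$. Both scalars vanish, and $J_l=0$.

Conversely, if $J_l=0$, the first scalar vanishes for $z=\rho$. Since $N'$ is prime, the numbers $\log|1-\xi^{dj}|$, $0<j<N'/2$, are linearly independent over $\Q$. This follows from the independence of the cyclotomic units and the fact that $1-\xi^d$ is not a unit. Hence
$$d\,(1_{uB}-1_{l'B})=1_{ulB}-1_B .$$
As $d\ge2$, this forces $uB=l'B$. Each of the three sets $B$ attached to $\rho$ has stabilizer $\pm1$, so $l'\equiv\pm u\pmod{N'}$.
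\end{proof}

\begin{prop}\label{last}
Suppose that {\rm(A)} holds and that $(\fg,k,d)=(E_8,2,2)$. Then $J_l=0$ if and only if $l\equiv\pm6\pmod{16}$.
\end{prop}

\begin{proof}
Here $l'$ is odd. The sets \eqref{ising} consist of even numbers, so $X(0,c)$ has period $16$. By \eqref{Y},
$$L_{(0,1)}(1)=\sum_{m\ge1}\frac{X(0,l'^{-1}m)-X(0,m)}m .$$
This vanishes by the proof of Proposition \ref{coprime}.

Let $\sigma=X(1,0)$, and let $\psi$ be the character modulo $8$ with $\psi(\pm1)=1$, $\psi(\pm3)=-1$. By \eqref{ising} and Lemma \ref{ops}(iii), $\sigma$ acts on $\phi_\rho$, $\phi_{3\rho}$, $\phi_{\rho+\theta}$ by $\sqrt2$, $-\sqrt2$, $0$. Comparing eigenvalues in the same way gives the row $X(m,0)$ of the following table, in which $u$ is odd.
$$\begin{array}{c|c|c|c|c|c}
m&u&2u&4u&8u&16\Z\\\hline
X(m,0)&\psi(u)\sigma&\sigma^2-2\psi(u)\sigma&0&8-4\sigma^2&-8\\
X(m,16)&\psi(u)\sigma&\sigma^2+2\psi(u)\sigma&0&8-4\sigma^2&-8
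\end{array}$$

To obtain the other row, write $\cC=\{\rho,\rho+\theta,\rho+\varpi\}$, where $\varpi$ is the dominant weight of square length $4$. Let $z\in\cC$ and $\al\in R$. Then $z-\al$ lies in $\cC$, or is not regular, or is the reflection of $z$ in a wall of $\cC$. The last case occurs exactly when $(z,\al)\equiv1$. Since $g_z(1)=0$, it follows that $\sigma e_z$ is the sum of the $e_{z-\al}$ with $z-\al\in\cC$. Thus
$$\sigma e_\rho=\sigma e_{\rho+\varpi}=e_{\rho+\theta},\qquad\sigma e_{\rho+\theta}=e_\rho+e_{\rho+\varpi}.$$
As $(\rho,\theta)=29$ and $(\rho,\varpi)=46$, the eigenvalues of $\mathsf T$ on $e_\rho$, $e_{\rho+\theta}$, $e_{\rho+\varpi}$ are proportional to $1$, $\xi^{30}$, $\xi^{48}$. So $\mathsf T^8$ anticommutes with $\sigma$, and $\mathsf T^2$ commutes with $\sigma^2$. The row $X(m,16)$ now follows from $X(m,jm)=\mathsf T^{-j}X(m,0)\mathsf T^j$, together with $X(0,16)=-8$.

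In the five columns, $Y(m,0)=X(m,0)+X(m,16)-X(lm,0)$ therefore takes the values
$$2(1+\psi(l'))\psi(u)\sigma-\sigma^2,\qquad2\sigma^2,\qquad4\sigma^2-8,\qquad24-8\sigma^2,\qquad-8 .$$
Put $y=2^{1-s}$, and let $Z(s)$ be the Riemann zeta function. Summing, we find
$$L_{(1,0)}(s)=2(1+\psi(l'))L(s,\psi)\,\sigma-Z(s)(1-y)^2\bigl((1-\tfrac y2)(1+y)\sigma^2+2y^2\bigr).$$
The second term vanishes at $s=1$, while $L(1,\psi)\ne0$ and $\phi_\rho\sigma=\sqrt2\,\phi_\rho$. By Proposition \ref{crit}, $J_l=0$ if and only if $\psi(l')=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The integer $1$ is admissible, and the case $k=1$ was settled above. Let $k,l\ge2$. If $J_l=0$, then Proposition \ref{crit}(i) shows that (A) holds, and that either $d=1$ or we are in one of the four cases of Lemma \ref{list}(i). The same is true if $l$ is admissible. In these cases, Propositions \ref{coprime}, \ref{three} and \ref{last} show that $J_l=0$ is equivalent to (B). So $J_l=0$ if and only if $l$ is admissible, which proves (i) and the first assertion of (ii).

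For the last assertion, note that (A) for a prime $p$ implies (A) for its powers. If $k\ge2$, a prime satisfying (B) is a unit modulo $N$, and the units satisfying (B) form a group.
\end{proof}

\end{document}
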